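\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Def}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[subsection]{Remark}

\newcommand{\n}{\nabla}
\newcommand{\B}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\grb}{\mathfrak{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\Sdet}{\operatorname{Sdet}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\even}{{\operatorname{even}}}
\newcommand{\odd}{{\operatorname{odd}}}
\newcommand{\trivial}{{\operatorname{trivial}}}
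\newcommand{\rat}{\rho_{\operatorname{an}}}
\newcommand{\tauBH}{\tau^{\operatorname{BH}}}

\begin{document}

\title[A short proof of the comparison theorem]{A short proof of the comparison theorem for the refined analytic and the Burghelea-Haller torsions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braverman and Kappeler proved that on a closed oriented odd-dimensional manifold the Burghelea-Haller torsion agrees, up to sign, with the quadratic form determined by the refined analytic torsion. We give a short proof of this theorem for an arbitrary flat bundle with a non-degenerate symmetric bilinear form. The ratio of the two torsions is the superdeterminant of a product of two Dirac type operators, and the symmetries of these operators force its square to be $1$. No duality theorem or anomaly formula for either torsion is used. As an application we compute the sign.
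\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

\subsection{The two quadratic forms}
Throughout the paper $(E,\n)$ is a flat complex vector bundle over a closed oriented Riemannian manifold $M$ of dimension $n=2r-1$. Braverman and Kappeler \cite{BKdetline} attached to these data a generator $\rat(\n)$ of the line $\Det(H^\bullet(M,E))$, the {\em refined analytic torsion}. In \cite{BK} they considered the quadratic form $\tau_\n$ on this line normalized by
\[
    \tau_\n\big(\rat(\n)\big)\ =\ e^{-2\pi i\,(\eta(\n)-\rank E\cdot\eta_\trivial)}.
\]
Here $\eta(\n)$ and $\eta_\trivial$ are the $\eta$-invariants of the odd signature operators of $(E,\n)$ and of the trivial line bundle. When $E$ carries a non-degenerate symmetric bilinear form $b$, the same line has a second quadratic form $\tauBH_{b,\n}$, due to Burghelea and Haller \cite{BH}. Both definitions are recalled in Section~\ref{S:two}.

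\subsection{The comparison theorem}
Our purpose is to give a simple proof of the main result of \cite{BK}.

\begin{Thm}[Braverman-Kappeler]\label{T:main}
Let $(E,\n)$ be a flat complex vector bundle over a closed oriented odd-dimensional manifold. For every non-degenerate symmetric bilinear form $b$ on $E$ one has $\tauBH_{b,\n}=\pm\tau_\n$, that is,
\[
    \tauBH_{b,\n}\big(\rat(\n)\big)\ =\ \pm\,e^{-2\pi i\,(\eta(\n)-\rank E\cdot\eta_\trivial)}.
\]
\end{Thm}

The proof occupies Section~\ref{S:proof}.

\subsection{The idea of the proof}
The two torsions are built from two codifferentials. One is $\delta_1=\Gamma\n\Gamma$, where $\Gamma$ is the chirality operator. The other is the transpose $\delta_2=\n^\#$ of $\n$ with respect to $b$. Suppose for the moment that the operators $D_k=\n+\delta_k$ are invertible. Their product
\[
    D_1D_2\ =\ \n\delta_2+\delta_1\n+\delta_1\delta_2
\]
is {\em triangular}. The last term lowers the degree, and the rest acts as the Laplacian of $\delta_2$ on exact forms and as the Laplacian of $\delta_1$ modulo exact forms. So one reads off from the spectrum that the superdeterminant $\langle D_1,D_2\rangle$ of $D_1D_2$ is the ratio of the two torsions. In odd dimensions this pairing satisfies $\langle P,Q\rangle\langle Q,R\rangle=\langle P,R\rangle$. Since $D_2$ is symmetric and $D_1$ commutes with the odd operator $\Gamma$,
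\[
    \langle D_1,D_2\rangle^2\ =\ \langle D_1,D_2\rangle\,\langle D_2,D_1^\#\rangle\ =\ \langle D_1,D_1^\#\rangle\ =\ 1.
\]
In general the same argument applies after $D_1$ and $D_2$ are changed by operators of finite rank.

\subsection{Relation to earlier work}
The proof in \cite[\S4]{BK} passes to the connection dual to $\n$ and uses a duality theorem and a direct sum formula for each of the two torsions. It then rotates the chirality operator on $E\oplus E$, constructs a refined torsion for each angle, and controls its variation, across changing spectral cuts, by the anomaly computation of \cite{BKdetline}. Su \cite[\S5]{Su} extended the theorem to twisted de Rham complexes by the same method. We know of no other proof. The papers \cite{BH2,SuZhang} use the Witten deformation to compare $\tauBH$ with the combinatorial torsion, which is a different problem.

In the proof below no torsion is dualized or deformed, and no spectral cut moves. The analytic input consists of the standard facts about $\zeta$-functions listed in Subsection~\ref{SS:zeta}. From \cite{BKdetline,BK,BH} we need only the definitions.

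Several ingredients are borrowed. The cocycle identity for $\langle\cdot,\cdot\rangle$ is an instance of the multiplicativity of determinants in odd dimensions, found by Kontsevich and Vishik \cite[\S7]{KV}. We prove it in a few lines by combining the rotation of $E\oplus E$ from \cite{BK} with the variation argument of Ray and Singer \cite{RS}, applied only to invertible operators. Torsions of general codifferentials are studied, along smooth families, by Schiavina and Stucker \cite{SS}. Describing the torsion of a finite dimensional complex by an odd isomorphism is classical, cf.\ \cite{Turaev}. Proposition~\ref{P:eta}, which removes the $\eta$-invariant from the problem, is due to Braverman and Kappeler, and we include its proof. The new step is the formula for the ratio of two torsions, Proposition~\ref{P:ratio}.

\subsection{The sign}
The sign in Theorem~\ref{T:main} is left open in \cite{BK}. In Section~\ref{S:sign} we determine it by the same method.

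\begin{Thm}\label{T:sign}
Let $\n_0$ be any connection on $E$, not necessarily flat, which preserves $b$. Let $m$ be the dimension of the generalized kernel of\/ $\Gamma\n_0+\n_0\Gamma$ on even forms. Then $\tauBH_{b,\n}=(-1)^{rm}\,\tau_\n$. In particular, $\tauBH_{b,\n}=\tau_\n$ if $n\equiv3\pmod4$.
\end{Thm}

\section{The Torsion of a Codifferential}\label{S:codiff}

This section fixes a notation which covers both torsions. An operator on a graded space is {\em even} if it preserves the parity of the degree and {\em odd} if it reverses it. Eigenvalues are always counted with algebraic multiplicity.

\subsection{Determinants of Laplace type operators}\label{SS:zeta}
An operator $L$ on the smooth sections of a vector bundle over $M$ is of {\em Laplace type} if it is the sum of a differential operator with leading symbol $|\xi|^2\cdot\operatorname{Id}$ and a smoothing operator. We use the following standard facts, cf.\ \cite{Seeley,Shubin,Scott}.

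The spectrum of $L$ is discrete, and only finitely many eigenvalues lie outside any given sector around the positive axis. For each $\lambda\in\CC$ the space of smooth sections is the direct sum of the finite dimensional generalized $\lambda$-eigenspace and an invariant subspace on which $L-\lambda$ is bijective. The projection onto the first summand is smoothing, and its transpose is the corresponding projection for the formal transpose of $L$.

Let $L$ be invertible. Choose an Agmon angle, i.e., a ray which misses the spectrum, to define complex powers. For large $\RE s$, Lidskii's theorem gives
\[
    \zeta(s,L)\ :=\ \Tr L^{-s}\ =\ \sum\lambda^{-s},
\]
where the sum is over the eigenvalues. This function extends meromorphically and is regular at $0$. The number $\Det L:=e^{-\zeta'(0,L)}$ depends only on the eigenvalues, and not on the ray. Moreover:
\begin{enumerate}
\item[(A)] For every bundle endomorphism $J$, the function $\Tr(JL^{-s})$ extends meromorphically and vanishes at $s=0$. (Seeley's local formula for this value integrates over $|\xi|=1$ a function which is odd in $\xi$, because $n$ is odd.)
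\item[(B)] For a smooth family $L_t$ of invertible Laplace type operators with a common Agmon angle, $\zeta(s,L_t)$ is smooth in $(s,t)$ near $s=0$, and $\partial_t\zeta(s,L_t)$ is the meromorphic continuation of $-s\Tr(\dot L_tL_t^{-s-1})$.
\end{enumerate}

\subsection{Determinant lines and odd involutions}\label{SS:detline}
Let $V$ be a finite dimensional graded vector space. Its determinant line is $\Det(V)=\bigotimes_j(\Lambda^{\operatorname{top}}V^j)^{(-1)^j}$, which we identify with $\Lambda^{\operatorname{top}}V^\even\otimes(\Lambda^{\operatorname{top}}V^\odd)^{-1}$. Only the tensor squares of such lines will matter, so sign conventions play no role. A quadratic form on a line is regarded as a linear function on its tensor square.

If $\dim V^\even=\dim V^\odd$, then $V$ has odd involutions. Each odd involution $S$ defines an element
\[
    [S]\ :=\ c\otimes(Sc)^{-1}\ \in\ \Det(V),\qquad 0\ne c\in\Lambda^{\operatorname{top}}V^\even,
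\]
which does not depend on $c$. Writing $S_2c=S_1(S_1S_2)c$ we get
\begin{equation}\label{E:S1S2}
    [S_1]\ =\ \det\big(S_1S_2|_{V^\even}\big)\cdot[S_2].
\end{equation}

For a finite dimensional complex $(C,\partial)$, the canonical isomorphism $\phi:\Det(C)\to\Det(H^\bullet(C))$ is defined as follows. Split $C^j=\partial A^{j-1}\oplus H^j\oplus A^j$, where the first two summands make up the kernel of $\partial$. Then, for generators $a_j$ of $\Lambda^{\operatorname{top}}A^j$ and $h_j$ of $\Lambda^{\operatorname{top}}H^j$,
\begin{equation}\label{E:phi}
    \phi\Big(\bigotimes_j(\partial a_{j-1}\wedge h_j\wedge a_j)^{(-1)^j}\Big)\ =\ \pm\bigotimes_j h_j^{(-1)^j}.
\end{equation}

\subsection{Codifferentials}\label{SS:codiff}
Write $\Omega=\Omega^\bullet(M,E)$. By a {\em codifferential} we mean a first order differential operator $\delta:\Omega^\bullet\to\Omega^{\bullet-1}$ with $\delta^2=0$ whose leading symbol is that of $d^*$ tensored with the identity of $E$. The operator $\Delta=(\n+\delta)^2$ is of Laplace type, preserves the degree, and commutes with $\n$ and $\delta$. Hence
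\[
    \Omega\ =\ C\oplus W,
\]
where $C$ is the generalized kernel of $\Delta$, the operator $\Delta$ is bijective on $W$, and both summands are graded and invariant under $\n$ and $\delta$.

On $W$ we have $1=\n\delta\Delta^{-1}+\delta\Delta^{-1}\n$. Thus $W$ is acyclic and $H^\bullet(C)=H^\bullet(M,E)$. As $n$ is odd, the Euler characteristic vanishes, so $C$ and $H^\bullet(M,E)$ have odd involutions. Also $W=\n W\oplus\delta W$, and $\n$ maps $\delta W$ isomorphically onto $\n W$. Therefore
\[
    \zeta(s,\Delta|_{W^j})\ =\ \zeta(s,\Delta|_{\n W^{j-1}})+\zeta(s,\Delta|_{\n W^j}).
\]
If $\Pi$ is the projection onto $C$, the left hand side differs from the $\zeta$-function of the invertible operator $(\Delta+\Pi)|_{\Omega^j}$ by $\dim C^j$ eigenvalues equal to $1$. So it is regular at $0$, and (A) gives
\begin{equation}\label{E:zeta0}
    \zeta(0,\Delta|_{W^j})\ =\ -\dim C^j.
\end{equation}
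By induction on $j$, the functions $\zeta(s,\Delta|_{\n W^j})$ are regular at $0$ too. Set
\begin{equation}\label{E:T}
\begin{gathered}
    z(s)\ :=\ \sum_j(-1)^{j+1}j\,\zeta(s,\Delta|_{W^j})\ =\ \sum_j(-1)^j\,\zeta(s,\Delta|_{\n W^j}),\\
    T(\delta)\ :=\ e^{-z'(0)}\ =\ \prod_j\Det(\Delta|_{W^j})^{(-1)^{j+1}j}\ =\ \prod_j\Det(\Delta|_{\n W^j})^{(-1)^j}.
\end{gathered}
\end{equation}

\begin{Def}\label{D:torsion}
For a codifferential $\delta$ and an odd involution $S$ of $C$, put
\begin{align*}
    \TT(\delta,S)\ &:=\ T(\delta)\cdot\phi([S])^{\otimes2}\ \in\ \Det(H^\bullet(M,E))^{\otimes2},\\
    D(\delta,S)\ &:=\ S\oplus(\n+\delta)|_W:\ C\oplus W\ \longrightarrow\ C\oplus W.
\end{align*}
\end{Def}

The operator $D(\delta,S)$ is odd and invertible, and it differs from $\n+\delta$ by a smoothing operator.

\section{The Refined Analytic Torsion and the Burghelea-Haller Form}\label{S:two}

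We now recall the two invariants and express them through Definition~\ref{D:torsion}. Each is defined with the help of an arbitrary spectral cut $\lambda\ge0$. We take $\lambda=0$.

\subsection{The refined analytic torsion}\label{SS:rat}
The chirality operator acts on $j$-forms by $\Gamma=i^r(-1)^{j(j+1)/2}*$. It is an odd involution and $\Gamma d\,\Gamma=d^*$, cf.\ \cite[Prop.~3.58]{BGV}. So
\[
    \delta_1\ :=\ \Gamma\n\Gamma
\]
is a codifferential. We mark the associated objects with the index $1$. The odd signature operator $\B=\Gamma\n+\n\Gamma$ commutes with $\Gamma$ and $\n$, and $\B^2=\Delta_1$. In particular $\Gamma$ preserves $C_1$ and $W_1$, and
\begin{equation}\label{E:D1}
    D_1\ :=\ D(\delta_1,\Gamma)\quad\text{commutes with }\Gamma.
\end{equation}

Let $\B^+$ and $\B^-$ be the restrictions of $\B$ to the first and the second summand of $W_1^\even=\Gamma\n W_1^\even\oplus\n W_1^\odd$. Take an Agmon angle $\theta\in(-\pi,0)$ for $\pm\B$ and put
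\[
    Z(s)\ :=\ \zeta(s,\B^+)-\zeta(s,-\B^-),
\]
with the arguments of eigenvalues taken in $(\theta,\theta+2\pi)$. The graded determinant of $\B$ on $W_1^\even$ is $e^{-Z'(0)}$. It does not depend on $\theta$, since changing $\theta$ affects only finitely many arguments. Up to a sign, which is fixed in \cite{BKdetline} and which no quadratic form detects, the refined analytic torsion of \cite[\S2]{BK} is
\begin{equation}\label{E:rat}
    \rat(\n)\ =\ \pm\,e^{-Z'(0)}\cdot e^{i\pi\rank E\cdot\eta_\trivial}\cdot\phi\big([\Gamma|_{C_1}]\big).
\end{equation}

\subsection{The $\eta$-invariant}
Every non-zero eigenvalue of $\B$ has the form $\mu$ or $-\mu$ with $\arg\mu\in(-\pi/2,\pi/2]$. Let $f_\pm(s)$ be the sum of $\mu^{-s}$ over the eigenvalues of $\B^\pm$ of the form $\mu$, and let $g_\pm(s)$ be the sum of $\mu^{-s}$ over those of the form $-\mu$. The function
\[
    N\ :=\ f_+-g_++f_--g_-
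\]
extends meromorphically and is regular at $0$, cf.\ \cite{Gilkey}. The $\eta$-invariant is
\begin{equation}\label{E:eta}
    \eta(\n)\ =\ \tfrac12\big(N(0)+\dim C_1^\even\big).
\end{equation}
This is the definition of \cite[\S2]{BK}: an eigenvalue on the positive or negative imaginary axis contributes $+1$ or $-1$ to $N(0)$.

\begin{Prop}[cf.\ {\cite[Prop.~8.1]{BKdetline}}]\label{P:eta}
One has
\[
    \rat(\n)^{\otimes2}\ =\ e^{-2\pi i\,(\eta(\n)-\rank E\cdot\eta_\trivial)}\cdot\TT(\delta_1,\Gamma).
\]
In other words, $\tau_\n\big(\TT(\delta_1,\Gamma)\big)=1$.
\end{Prop}

\begin{proof}
Choose $\theta\in(-\pi/2,0)$ smaller than the arguments of all the numbers $\mu$. Since $\B^2=\Delta_1$ commutes with $\Gamma$, we have $f_++g_+-f_--g_-=z_1(s/2)$, where $z_1$ is computed with the Agmon angle $2\theta$. Hence
\begin{align*}
    2Z(s)\ &=\ 2(f_+-g_-)+2e^{-i\pi s}(g_+-f_-)\\
           &=\ (1+e^{-i\pi s})\,z_1(s/2)+(1-e^{-i\pi s})\,N(s),
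\end{align*}
and $2Z'(0)=z_1'(0)+i\pi\big(N(0)-z_1(0)\big)$. By \eqref{E:zeta0}, $z_1(0)$ is an integer of the same parity as $\dim C_1^\odd=\dim C_1^\even$. So $e^{-2Z'(0)}=T(\delta_1)\,e^{-2\pi i\eta(\n)}$ by \eqref{E:eta}. It remains to square \eqref{E:rat}.
\end{proof}

The element $\TT(\delta_1,\Gamma)$ is the torsion of Cappell and Miller \cite{CM}, in the form given in \cite{BKquadratic}.

\subsection{The Burghelea-Haller form}\label{SS:BH}
The form $b$ and the metric give a non-degenerate symmetric bilinear form $\grb$ on $\Omega$, for which different degrees are orthogonal:
\[
    \grb(\alpha\otimes u,\beta\otimes v)\ =\ \int_Mb(u,v)\,\alpha\wedge*\beta.
\]
We write $P^\#$ for the transpose of $P$ with respect to $\grb$. As $*$ preserves $\grb$,
\begin{equation}\label{E:Gammat}
    \grb(\Gamma x,\Gamma y)=(-1)^r\,\grb(x,y),\qquad\Gamma^\#=(-1)^r\,\Gamma.
\end{equation}
The operator
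\[
    \delta_2\ :=\ \n^\#
\]
is a codifferential, and $\Delta_2$ is symmetric. Hence $C_2$ is orthogonal to $W_2$, and $\grb$ is non-degenerate on $C_2$. It induces the quadratic form $c\otimes c'^{-1}\mapsto\grb(c,c)/\grb(c',c')$ on $\Det(C_2)$, which $\phi$ carries to a quadratic form $q$ on $\Det(H^\bullet(M,E))$. By definition \cite{BH},
\[
    \tauBH_{b,\n}\ =\ q\cdot\prod_j\Det(\Delta_2|_{W_2^j})^{(-1)^jj}\ =\ q\cdot T(\delta_2)^{-1}.
\]

Let $S_b$ be the involution which exchanges a $\grb$-orthonormal basis of $C_2^\even$ with one of $C_2^\odd$. It preserves $\grb$ and is symmetric. Therefore
\begin{equation}\label{E:D2}
    \tauBH_{b,\n}\big(\TT(\delta_2,S_b)\big)=1,\qquad\text{and}\qquad D_2:=D(\delta_2,S_b)\ \text{ satisfies }\ D_2^\#=D_2.
\end{equation}

\section{Proof of the Comparison Theorem}\label{S:proof}

By Proposition~\ref{P:eta} and \eqref{E:D2}, {\em Theorem~\ref{T:main} is equivalent to the equality $\TT(\delta_1,\Gamma)=\pm\TT(\delta_2,S_b)$}. We compute the ratio of its two sides in terms of $D_1$ and $D_2$.

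\subsection{A pairing of Dirac type operators}
Let $\calD=\calD(E)$ be the set of invertible odd operators on $\Omega$ which are, up to a smoothing operator, differential operators with the leading symbol of $d+d^*$ tensored with the identity of $E$. This set contains all the operators $D(\delta,S)$ and is closed under transposition. For $P,Q\in\calD$ the product $PQ$ is even and of Laplace type. We put
\[
    \langle P,Q\rangle\ :=\ \Sdet(PQ)\ =\ \frac{\Det(PQ|_{\Omega^\even})}{\Det(PQ|_{\Omega^\odd})}.
\]
Since determinants depend only on eigenvalues,
\begin{gather}
    \langle P,Q\rangle\ =\ \langle Q^\#,P^\#\rangle,\label{E:transpose}\\
    \langle P,Q\rangle\ =\ 1\quad\text{if $PQ$ commutes with an invertible odd operator.}\label{E:one}
\end{gather}
In particular $\langle P,P\rangle=1$.

\begin{Lem}\label{L:conj}
Let $J$ be either an endomorphism of $E$, or an even smoothing operator of finite rank on $\Omega$ with $J^2=0$. Then $\langle P,e^JQe^{-J}\rangle=\langle P,Q\rangle$ for all $P,Q\in\calD$.
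\end{Lem}

\begin{proof}
Set $Q_t=e^{tJ}Qe^{-tJ}\in\calD$ and $L_t=PQ_t$, so that $\dot L_t=PJQ_t-L_tJ$. Locally in $t$ there is a common Agmon angle. Let $\Str$ be the trace on even forms minus the trace on odd forms. Since $P$ is odd and $Q_tL_t^{-s-1}P=(Q_tP)^{-s}$, fact (B) gives
\[
    \partial_t\Str L_t^{-s}\ =\ s\,\Big(\Str\big(J(Q_tP)^{-s}\big)+\Str\big(J(PQ_t)^{-s}\big)\Big).
\]
Both supertraces on the right vanish at $s=0$: by (A) in the first case, and because $\Str J=0$ in the second. So the right hand side is $O(s^2)$, and $\Sdet L_t$ is constant.
\end{proof}

\begin{Cor}\label{C:cocycle}
$\langle P,Q\rangle\,\langle Q,R\rangle=\langle P,R\rangle$ for all $P,Q,R\in\calD$.
\end{Cor}

\begin{proof}
Apply the lemma to the elements $P\oplus Q$ and $Q\oplus R$ of $\calD(E\oplus E)$, with $J=\frac\pi2\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Conjugation by $e^J$ turns $Q\oplus R$ into $R\oplus Q$. Hence $\langle P,Q\rangle\langle Q,R\rangle=\langle P,R\rangle\langle Q,Q\rangle=\langle P,R\rangle$.
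\end{proof}

\subsection{The ratio of two torsions}
In the next statement $\delta_1$ and $\delta_2$ may be any codifferentials.

\begin{Prop}\label{P:ratio}
For $k=1,2$ let $S_k$ be an odd involution of $C_k$, and let $D_k=D(\delta_k,S_k)$. Then
\begin{equation}\label{E:ratio}
    \TT(\delta_1,S_1)\ =\ \langle D_1,D_2\rangle\cdot\TT(\delta_2,S_2).
\end{equation}
\end{Prop}

\begin{proof}
The first two steps deal with the generalized kernels and are void if $C_1=C_2=0$.

\smallskip
{\em Step 1. The involutions may be chosen freely.} Suppose first that $\delta_1=\delta_2=\delta$. Then $D_1D_2=S_1S_2\oplus\Delta|_W$. The second summand commutes with the invertible odd operator $(\n+\delta)|_W$ and contributes $1$. The map $S_1$ conjugates $S_1S_2|_{C^\odd}$ to the inverse of $S_1S_2|_{C^\even}$. So $\langle D_1,D_2\rangle=\det(S_1S_2|_{C^\even})^2$, and \eqref{E:ratio} follows from \eqref{E:S1S2}. By Corollary~\ref{C:cocycle}, for general $\delta_1,\delta_2$ it is now enough to prove \eqref{E:ratio} for one choice of $S_1,S_2$.

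\smallskip
{\em Step 2. Splitting off the cohomology.} Fix an odd involution $\kappa$ of $H^\bullet(M,E)$. Split $C_k=\n A_k\oplus H_k\oplus A_k$ as in Subsection~\ref{SS:detline}. Let $S_k$ act as $\n$ on $A_k$, as the inverse of this map on $\n A_k$, and as $\kappa$ on $H_k\cong H^\bullet(M,E)$. By \eqref{E:phi}, $\phi([S_k])=\pm[\kappa]$. So we have to show that
\begin{equation}\label{E:goal}
    \langle D_1,D_2\rangle\ =\ T(\delta_1)/T(\delta_2).
\end{equation}

The subcomplex $K_k=\n A_k\oplus A_k\oplus W_k$ is acyclic and contains the space $B=\n\Omega$ of exact forms. On $\Omega=H_k\oplus K_k$ we have $D_k=\kappa\oplus(\n+\eps_k)$, where $\eps_k$ equals $S_k$ on $\n A_k$, zero on $A_k$, and $\delta_k$ on $W_k$. Thus $\eps_k$ has degree $-1$, and
\begin{equation}\label{E:onB}
    \n\eps_k\ =\ 1\oplus\Delta_k\qquad\text{on}\quad B=\n A_k\oplus\n W_k.
\end{equation}

Let $G$ be the identity on $K_2$ and send each element of $H_2$ to the cohomologous element of $H_1$. The operator $J=G-1$ factors through the projection onto $C_2$, so it is smoothing and of finite rank. Its image lies in $B\subset K_2$, so $J^2=0$ and $G=e^J$. By Lemma~\ref{L:conj},
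\[
    \langle D_1,D_2\rangle\ =\ \Sdet L,\qquad L:=D_1\,GD_2G^{-1}.
\]
Here $GD_2G^{-1}=\kappa\oplus(\n+\eps_2)$ on $\Omega=H_1\oplus K_2$.

\smallskip
{\em Step 3. The operator $L$ is triangular.} On $H_1$ it equals $\kappa^2=1$. The quotient map identifies both $K_1$ and $K_2$ with the complex $K=\Omega/H_1$, and the two identifications agree on $B$. On $K$ the operator $L$ induces
\[
    (\n+\eps_1)(\n+\eps_2)\ =\ \n\eps_2+\eps_1\n+\eps_1\eps_2.
\]
The last term has degree $-2$. Hence $L$ preserves the finite filtration
\[
    B^0\ \subset\ K^0\ \subset\ K^0\oplus B^2\ \subset\ K^0\oplus K^2\ \subset\ \cdots
\]
of $K^\even$, and the analogous filtration of $K^\odd$. On the subquotient $B^j$ it acts as $\n\eps_2$. On $K^j/B^j$ it acts as $\eps_1\n$, which the isomorphism $\n:K^j/B^j\to B^{j+1}$ turns into $\n\eps_1$.

By \eqref{E:onB}, on each subquotient and for each $\lambda\in\CC$, the operator $L-\lambda$ is the direct sum of a nilpotent operator and a bijection. So generalized eigenvectors of the subquotients lift, one step at a time, to generalized eigenvectors of $L$, and the multiplicities add. Eigenvalues equal to $1$ do not affect the determinant. Thus
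\[
    \Sdet L\ =\ \prod_j\Big(\Det\big(\Delta_2|_{\n W_2^{j-1}}\big)\cdot\Det\big(\Delta_1|_{\n W_1^j}\big)\Big)^{(-1)^j}.
\]
By \eqref{E:T} this is $T(\delta_1)/T(\delta_2)$, which proves \eqref{E:goal}.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}
Let $D_1$ and $D_2$ be the operators in \eqref{E:D1} and \eqref{E:D2}. Propositions~\ref{P:eta} and \ref{P:ratio}, together with \eqref{E:D2}, give
\begin{equation}\label{E:final}
    \tauBH_{b,\n}\ =\ \langle D_1,D_2\rangle\cdot\tau_\n.
\end{equation}
Since $D_2^\#=D_2$, we obtain from \eqref{E:transpose} and Corollary~\ref{C:cocycle} that
\[
    \langle D_1,D_2\rangle^2\ =\ \langle D_1,D_2\rangle\,\langle D_2,D_1^\#\rangle\ =\ \langle D_1,D_1^\#\rangle.
\]
The odd involution $\Gamma$ commutes with $D_1$ and hence, by \eqref{E:Gammat}, with $D_1^\#$. So $\langle D_1,D_1^\#\rangle=1$ by \eqref{E:one}. \hfill$\square$

\section{The Sign in the Comparison Theorem}\label{S:sign}

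The number $\langle D_1,D_2\rangle$ depends only on the symmetries of the two operators. To compute it we replace them by a more convenient pair.

\subsection{Proof of Theorem~\ref{T:sign}}
Suppose that $P_1\in\calD$ commutes with $\Gamma$ and that $P_2\in\calD$ is symmetric. Then $\langle D_1,P_1\rangle=1$ by \eqref{E:one}. The transpose of $P_2D_2|_{\Omega^\even}$ is $D_2P_2|_{\Omega^\even}$, which $P_2$ conjugates to $P_2D_2|_{\Omega^\odd}$. So $\langle P_2,D_2\rangle=1$ as well. By Corollary~\ref{C:cocycle},
\[
    \langle D_1,D_2\rangle\ =\ \langle P_1,P_2\rangle.
\]

Since $\n_0$ preserves $b$, Stokes' formula gives $\n_0^\#=\Gamma\n_0\Gamma$. Hence $D_0=\n_0+\Gamma\n_0\Gamma$ is symmetric and commutes with $\Gamma$. Let $\Omega=C_0\oplus W_0$ be the spectral decomposition in which $C_0$ is the generalized kernel of $D_0^2=(\Gamma\n_0+\n_0\Gamma)^2$. It is $\grb$-orthogonal, compatible with parity, and $\Gamma$-invariant, so $\dim C_0^\even=\dim C_0^\odd=m$. Let $S$ exchange orthonormal bases of these two spaces, and take
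\[
    P_1\ =\ \Gamma|_{C_0}\oplus D_0|_{W_0},\qquad P_2\ =\ S\oplus D_0|_{W_0}.
\]
As in Step~1 of the proof of Proposition~\ref{P:ratio}, $\langle P_1,P_2\rangle=\det(\Gamma S|_{C_0^\even})^2$. By \eqref{E:Gammat} the map $\Gamma S$ multiplies $\grb$ by $(-1)^r$, so this square equals $(-1)^{rm}$. The theorem follows from \eqref{E:final}. \hfill$\square$

\begin{Rem}
Both signs occur. Let $(E,b)$ be the trivial line bundle with its standard form and any flat connection $\n$. We may take $\n_0=d$, and then $m=\sum_j\dim H^{2j}(M,\CC)$. So for $n\equiv1\pmod4$ the sign is given by the Kervaire semi-characteristic of $M$. It is $-1$ for the spheres $S^{4k+1}$.
\end{Rem}

\end{document}
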